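\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\aedeg}{\mathsf{deg}^{\ell_2}_\epsilon}

\title{A Short Proof of Tight Spectral Concentration Bounds\\ for Submodular and XOS Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\aedeg(f)$ be the least degree of a polynomial within $\ell_2$ distance $\eps$ of $f:\zo^n\to[0,1]$ under the uniform distribution. Feldman and Vondr\'ak (2015) determined the worst case of this quantity for fractionally subadditive (XOS) functions and, up to a factor of $\log(1/\eps)$, for submodular functions. We give a short, self-contained proof of their theorem, which also removes the logarithm:
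\begin{itemize}
\item For submodular functions the worst-case degree is $\Theta(1/\eps^{4/5})$.
\item For XOS functions the worst-case degree is $\Theta(1/\eps)$.
\end{itemize}
The main simplification is the inequality $\sum_i\|\partial_i f\|_4\le 13$ for submodular $f$, obtained by writing a uniformly random set as the union of four independent random sets. It also shows that $f$ is $\eps$-close to a function of $O(1/\eps^2)$ variables, which is optimal. Both lower bounds come from explicit symmetric functions.
\end{abstract}

\section{Introduction}

A function on the hypercube is close in $\ell_2$ to a low-degree polynomial exactly when little of its Fourier weight lies on large sets. Since the work of Linial, Mansour and Nisan \cite{LMN93}, bounds on this weight have been a standard route to learning algorithms. We study such bounds for submodular and XOS functions, two basic models of valuations without complementarities \cite{LLN06,Fei06}.

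For submodular functions with range $[0,1]$, degree $O(1/\eps^2)$ was shown to suffice by Cheraghchi, Klivans, Kothari and Lee \cite{CKKL12}. Different proofs followed in \cite{FKV13} and \cite{FV16}, the latter covering XOS functions too. Feldman and Vondr\'ak \cite{FV15} then found the correct exponents. They placed the worst-case degree between $\Omega(1/\eps^{4/5})$ and $O(\log(1/\eps)/\eps^{4/5})$ for submodular functions, and at $\Theta(1/\eps)$ for XOS functions.

Two parts of their proof carry most of its weight. The submodular upper bound uses a boosting lemma for monotone events, a specially designed ``threshold norm'', and a dyadic decomposition of the variables with error terms for rare events. The XOS lower bound invokes the noise sensitivity of Talagrand's random DNF \cite{Tal96,MO02}. We show that none of these tools is needed.

\subsection{Our Results}

We prove all four bounds of \cite{FV15}, with explicit constants and without the logarithm.

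\begin{theorem}\label{thm:main}
Let $0<\eps\le 1/10$. For functions $f:\zo^n\to[0,1]$, with $n$ arbitrary, the following hold.
\begin{itemize}
\item Every submodular $f$ has $\aedeg(f)\le 14/\eps^{4/5}$. Some $f$ of the form $\min\{\frac1k\sum_{i=1}^{2k}x_i,1\}$, which is monotone and submodular, has $\aedeg(f)\ge (8\eps)^{-4/5}$.
\item Every XOS $f$ has $\aedeg(f)\le\lceil 1/\eps\rceil$. Some XOS $f$ on at most $\frac1{4\eps}$ variables has $\aedeg(f)\ge \frac{1}{4\eps}-\frac32$.
\end{itemize}
\end{theorem}

The upper bounds hold for all $\eps\in(0,1]$. The XOS example of \cite{FV15} has $\Theta(1/\eps^2)$ variables, so the second lower bound is also somewhat stronger than before. As an application, we reduce the number of variables needed to approximate a submodular function from $O(\log(1/\eps)/\eps^2)$ \cite{FV16} to the optimal $O(1/\eps^2)$. The only outside facts our proofs use are Parseval's identity, standard norm inequalities, and the usual estimate of the central binomial coefficient.

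\paragraph{Our techniques:}
Like \cite{FV15}, we control the Fourier tail through the second derivatives $\partial_{ij}f$. For submodular functions, the new step is to measure the first derivatives in $\ell_4$. Each $\partial_i f$ is non-increasing, and this gives two things. First, the $\ell_4$ norm of its positive part is at most the mean of that part on a sparser random set. These means have a bounded sum, so the $i$-th largest norm $\|\partial_i f\|_4$ is $O(1/i)$. Second, $\sum_{j\le i}\|\partial_{ij}f\|_2^2\le4\sqrt i\,\|\partial_i f\|_4^2$. Hence the pairs that avoid the $k$ leading variables contribute $O(\sum_{i>k}i^{-3/2})=O(k^{-1/2})$ in total. Dividing by $k^2$ bounds the Fourier weight above level $2k$ by $O(k^{-5/2})$.

For the XOS upper bound we multiply a bound on the entries of the matrix $(\partial_{ij}f)$ by a bound on its row sums. The XOS lower bound rests on the observation that a staircase with steps of height about $1/n$, raised by a constant, is XOS and has correlation $\Omega(1/n)$ with parity. The submodular lower bound uses a symmetry in the spectrum of a single layer of the cube.

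\paragraph{Organization:}
After the preliminaries, Sections~\ref{sec:xos} and~\ref{sec:submod} prove the upper bounds of Theorem~\ref{thm:main}. Section~\ref{sec:app} derives the junta bound, and Section~\ref{sec:lower} proves the lower bounds.

\subsection{Related Work}

The closest work is \cite{FV15}, and we keep several of its ideas: passing to second derivatives, setting aside the most influential variables, summing marginal values over a sparse random set, and gaining a square root from the Cauchy--Schwarz inequality. Our Lemma~\ref{lem:xos} is their Lemma~3.2, with constant $4$ in place of $5$. We use the same estimates but avoid their case analysis and ordering of weights. Our submodular example is the ``hockey-stick'' function of \cite{FKV13,FV15}, analyzed here without the Fourier spectrum of majority.

Taking a union of independent random sets is a classical device, used by Bollob\'as and Thomason \cite{BT87} to prove the existence of thresholds. For indicator functions, our inequality \eqref{eq:union} is a special case of the boosting lemma of Goemans and Vondr\'ak \cite{GV06}. Both \cite{FV16} and \cite{FV15} apply that lemma to the events that a derivative exceeds a threshold. We apply the union argument to the derivative itself, so no threshold has to be chosen. Lemma~\ref{lem:mono} is a real-valued form of the well-known $O(\sqrt n)$ bound on the total influence of a monotone Boolean function \cite{BT96,OD14}. The criterion for a symmetric function to be XOS that we use in Section~\ref{sec:lower} is known, see e.g.\ \cite{EFRS17}.

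We know of no other proof of the bounds of \cite{FV15}. Later accounts quote the degree bound \cite{FKV14} and the junta bound \cite{PY26} with their logarithmic factors. We do not revisit the learning results of \cite{FV15}.

\section{Preliminaries}

We view points of $\zo^n$ as subsets of $[n]$, and write $A+i=A\cup\{i\}$ and $A-i=A\setminus\{i\}$. Norms are taken under the uniform distribution: $\|f\|_q=(\E|f|^q)^{1/q}$. The discrete derivatives of $f$ are
$$\partial_i f(A)=f(A+i)-f(A-i),\qquad \partial_{ij}f=\partial_i\partial_j f=\partial_j\partial_i f .$$
The value $\partial_i f(A)$ does not depend on whether $i\in A$. In particular, $\partial_{ii}f=0$.

A function $f$ is \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B$. Equivalently, every $\partial_i f$ is non-increasing with respect to inclusion. A function is \emph{XOS} if it is the maximum of finitely many \emph{clauses} $w(A)=\sum_{i\in A}w_i$ with all $w_i\ge0$. XOS functions are non-negative and non-decreasing.

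\paragraph{Fourier Analysis:}
Write $f=\sum_S\hat f(S)\chi_S$, where $\chi_S(A)=(-1)^{|A\cap S|}$, and let $W^{>d}(f)=\sum_{|S|>d}\hat f(S)^2$. By Parseval's identity, $\aedeg(f)$ is the least $d$ with $W^{>d}(f)\le\eps^2$. For $i\ne j$,
\begin{equation}\label{eq:der}
\partial_i f=-2\sum_{S\ni i}\hat f(S)\chi_{S-i},\qquad \partial_{ij}f=4\sum_{S\ni i,j}\hat f(S)\chi_{S-i-j}.
\end{equation}
Summing over ordered pairs, we get for every $I\subseteq[n]$
\begin{equation}\label{eq:pairs}
\sum_{i,j\in I}\|\partial_{ij}f\|_2^2=16\sum_S|S\cap I|\,(|S\cap I|-1)\,\hat f(S)^2 .
\end{equation}

\section{Degree $O(1/\eps)$ for XOS functions}\label{sec:xos}

We bound the second derivatives at each point and then average.

\begin{lemma}\label{lem:xos}
If $f$ is XOS, then $\sum_{i,j\in A}(\partial_{ij}f(A))^2\le 4f(A)^2$ for every $A\subseteq[n]$.
\end{lemma}

\begin{proof}
Choose a clause $w$ with $w(A)=f(A)$. For $B\subseteq A$ we have $f(B)\ge w(B)$, and so
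\begin{equation}\label{eq:clause}
f(A)-w(A\setminus B)\le f(B)\le f(A).
\end{equation}
Taking $B=A-j$ and summing over $j\in A$ gives $\sum_{j\in A}\partial_j f(A)\le f(A)$. This last inequality holds for every set $A$.

For distinct $i,j\in A$, put $M_{ij}=\partial_{ij}f(A)=\partial_j f(A)-\partial_j f(A-i)$, and put $M_{ii}=0$. Both $\partial_j f(A)$ and $\partial_j f(A-i)$ lie in $[0,w_i+w_j]$, by monotonicity and \eqref{eq:clause}. Thus
$$|M_{ij}|\le w_i+w_j,\qquad \sum_{j\in A}|M_{ij}|\le\sum_{j\in A-i}\bigl(\partial_j f(A)+\partial_j f(A-i)\bigr)\le 2f(A).$$
Since $M$ is symmetric,
\[\sum_{i,j\in A}M_{ij}^2\le\sum_{i,j\in A}(w_i+w_j)|M_{ij}|=2\sum_{i\in A}w_i\sum_{j\in A}|M_{ij}|\le4f(A)^2.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:xos}
If $f:\zo^n\to[0,1]$ is XOS, then $W^{>d}(f)\le 1/d^2$ for every integer $d\ge1$. Hence $\aedeg(f)\le\lceil1/\eps\rceil$.
\end{theorem}

\begin{proof}
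For a uniform $A$ and $i\ne j$, the event $\{i,j\in A\}$ has probability $1/4$ and is independent of $\partial_{ij}f(A)$. So \eqref{eq:pairs} with $I=[n]$ and Lemma~\ref{lem:xos} give
\[16d^2\,W^{>d}(f)\le\sum_{i,j\in[n]}\|\partial_{ij}f\|_2^2=4\,\E\sum_{i,j\in A}(\partial_{ij}f(A))^2\le16\|f\|_2^2\le16.\qedhere\]
\end{proof}

\section{Degree $O(1/\eps^{4/5})$ for submodular functions}\label{sec:submod}

The first lemma says that the derivatives of a submodular function are summable in $\ell_4$.

\begin{lemma}\label{lem:sum}
If $f:\zo^n\to[0,1]$ is submodular, then $\sum_{i=1}^n\|\partial_i f\|_4\le13$.
\end{lemma}

\begin{proof}
Let $R$ contain each element independently with probability $p=1-2^{-1/4}$. The union of four independent copies $R_1,\dots,R_4$ of $R$ is uniformly distributed. The function $g_i=\max\{\partial_i f,0\}$ is non-negative and non-increasing, so
\begin{equation}\label{eq:union}
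\|g_i\|_4^4=\E\bigl[g_i(R_1\cup\dots\cup R_4)^4\bigr]\le\E\bigl[g_i(R_1)\cdots g_i(R_4)\bigr]=\bigl(\E\,g_i(R)\bigr)^4 .
\end{equation}
Given $R$, build the set $P=\{i\in R:\partial_i f(R)>0\}$ from $\emptyset$, one element at a time. Each $i\in P$ is added to a subset of $R$, so it raises $f$ by at least $\partial_i f(R)$. Hence $\sum_{i\in R}g_i(R)\le f(P)-f(\emptyset)\le1$. As $g_i(R)$ is independent of the event $\{i\in R\}$,
$$\sum_{i=1}^n\|g_i\|_4\le\sum_{i=1}^n\E\,g_i(R)=\frac1p\,\E\sum_{i\in R}g_i(R)\le\frac1p .$$
The function $A\mapsto f([n]\setminus A)$ is also submodular, and its $i$-th derivative at $A$ is $-\partial_i f([n]\setminus A)$. So the negative parts of the $\partial_i f$ obey the same bound, and $\sum_i\|\partial_i f\|_4\le 2/p<13$.
\end{proof}

The second lemma, applied to $g=\partial_i f$, passes from first derivatives to second derivatives.

\begin{lemma}\label{lem:mono}
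If $g:\zo^n\to\R$ is non-increasing and $m\le n$, then $\sum_{j\le m}\|\partial_j g\|_2^2\le4\sqrt m\,\|g\|_4^2$.
\end{lemma}

\begin{proof}
For reals $u\ge v$ we have $(u-v)^2\le2(u|u|-v|v|)$. Indeed, $u|u|-v|v|$ equals $(u-v)(|u|+|v|)$ if $uv\ge0$, and $u^2+v^2$ otherwise. Let $h=g|g|$. Taking $u=g(A-j)$ and $v=g(A+j)$ gives $(\partial_j g)^2\le-2\,\partial_j h$ pointwise. By \eqref{eq:der}, $\E\,\partial_j h=-2\hat h(\{j\})$. The Cauchy--Schwarz inequality and Parseval's identity now yield
\[\sum_{j\le m}\|\partial_j g\|_2^2\le4\sum_{j\le m}\hat h(\{j\})\le4\sqrt m\,\|h\|_2=4\sqrt m\,\|g\|_4^2.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:submod}
If $f:\zo^n\to[0,1]$ is submodular, then $W^{>2k}(f)\le85\,k^{-5/2}$ for every integer $k\ge1$. Hence $\aedeg(f)\le14/\eps^{4/5}$ for $0<\eps\le1$.
\end{theorem}

\begin{proof}
Number the variables so that $a_i=\|\partial_i f\|_4$ is non-increasing in $i$. By Lemma~\ref{lem:sum}, $\sum_i a_i\le13$, and therefore $a_i\le13/i$. A set with more than $2k$ elements has more than $k$ of them in $I=\{i\in[n]:i>k\}$. By \eqref{eq:pairs} and Lemma~\ref{lem:mono},
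$$16k^2\,W^{>2k}(f)\le2\sum_{i>k}\sum_{j\le i}\|\partial_j\partial_i f\|_2^2\le8\sum_{i>k}\sqrt i\,a_i^2\le\frac{8\cdot13}{\sqrt k}\sum_{i>k}a_i\le\frac{8\cdot13^2}{\sqrt k}.$$
This proves the first claim. For the second, take $k=\lceil6/\eps^{4/5}\rceil$ and note that $6^{5/2}>85$.
\end{proof}

\section{Application: approximation by juntas}\label{sec:app}

Lemma~\ref{lem:sum} also closes the logarithmic gap in \cite{FV16}, where it is shown that $\Omega(1/\eps^2)$ variables are needed already for linear functions.

\begin{corollary}
For every submodular $f:\zo^n\to[0,1]$ and $\eps>0$, there is a submodular $g:\zo^n\to[0,1]$ that depends on at most $\lceil43/\eps^2\rceil$ variables and satisfies $\|f-g\|_2\le\eps$.
\end{corollary}

\begin{proof}
Order the variables as in Theorem~\ref{thm:submod}, and let $k=\lceil43/\eps^2\rceil$. Obtain $g$ by averaging $f$ over the variables $i>k$. As an average of restrictions of $f$, it is submodular with range in $[0,1]$. By \eqref{eq:der},
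\[\|f-g\|_2^2=\sum_{S\not\subseteq[k]}\hat f(S)^2\le\frac14\sum_{i>k}\|\partial_i f\|_2^2\le\frac14\sum_{i>k}a_i^2\le\frac{13^2}{4k}\le\eps^2.\qedhere\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Monotone submodular functions}

Let $k\ge1$, $n=2k$ and $f(A)=\min\{|A|/k,1\}$. This is a non-decreasing concave function of $|A|$, so it is monotone and submodular.

\begin{lemma}\label{lem:hs}
$W^{>k}(f)\ge k^{-5/2}/64$.
\end{lemma}

\begin{proof}
View $g=\partial_{12}f$ as a function on subsets of $U=\{3,\dots,2k\}$. It equals $-1/k$ on sets of size $k-1$ and vanishes elsewhere. From $\binom{2m}{m}4^{-m}\ge1/(2\sqrt{m+1})$ with $m=k-1$, we get $\|g\|_2^2\ge k^{-5/2}/2$.

Since $g$ is supported on one layer, $\chi_U\,g=(-1)^{k-1}g$. Thus $|\hat g(T)|=|\hat g(U\setminus T)|$ for all $T\subseteq U$. One of $T$ and $U\setminus T$ has size at least $k-1$, so the sets of size at least $k-1$ carry at least half of $\|g\|_2^2$. By \eqref{eq:der}, $\hat g(T)=4\hat f(T\cup\{1,2\})$. Hence $W^{>k}(f)\ge\|g\|_2^2/32$.
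\end{proof}

For $\eps\le1/10$, let $k\ge1$ be the largest integer strictly below $(8\eps)^{-4/5}$. Then $W^{>k}(f)>\eps^2$, and so $\aedeg(f)\ge k+1\ge(8\eps)^{-4/5}$.

\subsection{XOS functions}

For $n\ge2$, define the raised staircase
$$f(\emptyset)=0,\qquad f(A)=\frac{n+|A|+(|A|\bmod2)}{2n+1}\quad\text{for }A\ne\emptyset .$$

\begin{lemma}\label{lem:stair}
The function $f$ is XOS, has range in $[0,1]$, and satisfies $|\hat f([n])|>\frac1{4n+2}$.
\end{lemma}

\begin{proof}
Write $(2n+1)f(A)=\phi(|A|)$. Then $\phi$ is non-decreasing, with values in $[0,2n+1]$. The ratio $\phi(m)/m$ is non-increasing, because for $1\le m<n$,
$$\frac{\phi(m)}{m}\ge1+\frac nm\ge1+\frac{n+1}{m+1}\ge\frac{\phi(m+1)}{m+1}.$$
For $B\ne\emptyset$, consider the clause $w_B(A)=f(B)\,|A\cap B|/|B|$. The two monotonicity properties give $w_B(A)\le f(A\cap B)\le f(A)$, and $w_B(B)=f(B)$. So $f=\max_B w_B$ is XOS. Finally,
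$$(2n+1)f(A)=n+|A|+\frac{1-\chi_{[n]}(A)}2-n\cdot\mathbf 1[A=\emptyset].$$
Affine functions are orthogonal to $\chi_{[n]}$ when $n\ge2$, so $(2n+1)\hat f([n])=-\frac12-n2^{-n}$.
\end{proof}

For $\eps\le1/10$, let $n=\lfloor\frac1{4\eps}-\frac12\rfloor\ge2$. Then $|\hat f([n])|>\eps$, and so $\aedeg(f)=n\ge\frac1{4\eps}-\frac32$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Self-bounding functions}

A function $f$ with range in $[0,1]$ is \emph{self-bounding} if $\sum_i\max\{f(A)-f(A\triangle\{i\}),0\}\le f(A)$ for all $A$. As a complement to their main theorem, Feldman and Vondr\'ak \cite{FV15} use Hamming codes and a learning argument to show that such functions can require degree $\Omega(1/\eps^2)$. A special case of their construction can be checked directly.

Index the coordinates by the nonzero vectors of $\mathbb F_2^r$. Let $f(A)=0$ if the vectors in $A$ sum to zero, and $f(A)=1$ otherwise. If $f(A)=1$, exactly one coordinate flip makes the sum zero, so $f$ is self-bounding. Moreover, $1-f=2^{-r}\sum_{u\in\mathbb F_2^r}\chi_{S_u}$, where $S_u=\{v:\langle u,v\rangle=1\}$. For $u\ne0$ the sets $S_u$ are distinct and have size $2^{r-1}$, so this level has Fourier weight $(2^r-1)4^{-r}\ge2^{-r-1}$. For $\eps\le1/10$, the largest $r$ with $2^{r+1}<1/\eps^2$ therefore gives $\aedeg(f)\ge2^{r-1}\ge1/(8\eps^2)$.

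\end{document}
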